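# Stability and instability in censored quantile regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Censored regression quantiles can be defined by an integral equation on the probability scale. The available theory requires smooth survival and censoring distributions and restricts censoring in the lower tail. Huang (2010) left open whether the equation always has a unique solution, and conjectured that consistency and asymptotic normality survive atoms and zero-density intervals. We prove a stability theorem that allows both features and assumes no smoothness of the censoring distribution. It yields uniqueness, strong consistency and a root-$n$ rate. We also obtain a Gaussian limit and valid resampling when the singular levels carry no censoring. Without such conditions the general statements are false. Censoring inside a zero-density interval can make the limit non-Gaussian at all later quantiles. The equation can have a second solution, and the estimator can be inconsistent, even with smooth bounded densities or with finitely supported covariates and censoring times.

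*Key words and phrases.* Bregman divergence, estimating integral equation, identifiability, regression quantile, zero-density interval.

## 1. Introduction

Quantile regression [Koenker and Bassett (1978)] lets a covariate act differently on short and long survivors. Under covariate-dependent censoring, the standard methods estimate the quantiles sequentially, each fit depending on all the fits below it. An early error is therefore carried upward, and a large-sample theory must show that it is not amplified along the way.

Let $T$ and $C$ be the survival and censoring times, and let $Z$ be a $p$-vector of covariates with first component 1. We observe independent copies of $(X,\Delta,Z)$, where $X=T\wedge C$ and $\Delta=I(T\le C)$. With $F_Z$ the conditional distribution function of $T$, the model is
$$
Q_Z(\tau)\equiv\sup\{t:F_Z(t)\le\tau\}=Z^\top\beta_0(\tau)\quad(0\le\tau<1),\qquad T\perp C\mid Z. \tag{1}
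$$

Portnoy (2003) estimated $\beta_0$ by recursive reweighting; see also Portnoy and Lin (2010). Peng and Huang (2008) solved a martingale estimating equation on a grid. Huang (2010) replaced it by a grid-free integral equation that remains meaningful for discontinuous distributions. His Theorem 2 gives uniqueness, uniform consistency and weak convergence under four conditions:

- C1: the covariates are bounded and some quantiles are identifiable.
- C2: $T$ and $C$ have bounded continuous conditional densities.
- C3: $\beta_0$ is locally Lipschitz on $(0,1)$.
- C4: a ratio of two density-weighted matrices is bounded on a parameter space with bounded slopes.

Later work treats dependent data [Volgushev, Wagener and Dette (2014)], growing dimension [He, Pan, Tan and Zhou (2022)] and streaming data [Huang, Ma, Zhang and Zheng (2026)]. These papers keep smooth densities and assume that nothing is censored below some positive level.

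Huang (2010) posed two problems. His Remark 2 leaves uniqueness open for general distributions. His Section 6 conjectures consistency and asymptotic normality at all levels other than those of atoms and zero-density intervals. We have found no later treatment of either.

This article makes two contributions. First, Theorems 1 and 2 replace C2–C4 by local conditions on the quantile coefficient. The censoring distribution may be discrete or singular, the slopes may be unbounded near level 0, and $T$ may have atoms and zero-density intervals. Second, Theorems 3 and 4 answer both problems in the negative in their full generality. Theorem 4 also shows that C4 cannot simply be deleted, and that the uniqueness asserted for discrete $(C,Z)$ in Proposition 2(ii) of Huang (2010) needs a further hypothesis.

Several tools are adapted from other fields. Our energy functions are Bregman divergences, used as in mirror descent [Nemirovski and Yudin (1983)] and the relative entropy method [Dafermos (1979)]. The equation resembles the doubly nonlinear evolutions of DiBenedetto and Showalter (1981), for which uniqueness is known to be delicate. Replacing a Lipschitz bound by a bound on variation along the path is in the spirit of Bressan (1988). Our estimate for finite designs is a version of that of Stewart (1989).

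Section 2 rewrites the problem on the probability scale. Section 3 gives the stability theorem, Section 4 the asymptotic theory and Section 5 the counterexamples. Section 6 is a discussion. Proofs are in Appendices A–D.

## 2. Calculus on the probability scale

### 2.1. Latent levels

Throughout, $Z$ has bounded support $\mathcal Z$, and $R=\sup_{\mathcal Z}\|z\|$. As in Huang (2010), the conditional distributions of $T$ and $C$ have no common atom, and the limit of identifiability is
$$
\bar\tau=\sup\{\tau:E[ZZ^\top I\{C\ge Q_Z(\tau)\}]\text{ is nonsingular}\}.
$$
We fix $0<u<u_1<\bar\tau$.

Write $T=Q_Z(U)$, with $U$ uniform on $(0,1)$ and independent of $(Z,C)$. Define the *censoring level* $V=F_Z(C)$, and let $S_Z(v)=\Pr(V>v\mid Z)$. The law $P$ of $(Z,T,C,U,V)$ is carried by the set $\Omega$ on which these relations hold, $Z\in\mathcal Z$, $U\ne V$ and $F_Z(C-)=F_Z(C)$. On $\Omega$,
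$$
\Delta=I(U<V),\qquad V\le v\iff C\le Q_Z(v),\qquad C\ge Q_Z(v)\implies V\ge v. \tag{2}
$$
For $\tau>0$, it follows that $V=\tau$ exactly when $Q_Z(\tau-)\le C\le Q_Z(\tau)$. An atom of $V$ thus represents censoring on a quantile hyperplane, inside a zero-density interval, or before the 0th quantile.

Given $Z$, uncensored values of $U$ have subdensity $S_Z$. Since $u_1<\bar\tau$, there is $k_0\in(0,1)$ such that
$$
E\{S_Z(u_1)I(|Z^\top b|\ge k_0\|b\|)\}\ge k_0\qquad\text{for all }b. \tag{3}
$$

### 2.2. Solutions and their errors

Let $\tilde P$ be a probability measure on $\Omega$, and write $\tilde Pf=\int f\,d\tilde P$. A *solution for $\tilde P$* is a pair $(\beta,\phi)$ satisfying
$$
\tilde P(Z\Delta\phi_\tau)=\int_0^\tau\tilde P\{Z(1-\phi_\nu)\}\frac{d\nu}{1-\nu},\qquad 0<\tau<1. \tag{4}
$$
Here $\phi$ is jointly measurable with values in $[0,1]$. It satisfies $\phi_\tau=1$ where $X<Z^\top\beta(\tau)$, and $\phi_\tau=0$ where $X>Z^\top\beta(\tau)$. We require only that $\beta$ be locally bounded on $(0,1)$ and that $\sup_{\mathcal Z}z^\top\beta(\tau)$ stay bounded above as $\tau\downarrow0$.

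For $\tilde P=P$, this is the integral equation (8) of Huang (2010). For the empirical measure $\mathbb P_n$, it is his estimating equation (13), which has a solution by his Theorem 1. The true solution for $P$ is $\beta_0$, together with $\phi^0_\tau=I(U\wedge V\le\tau)$.

For a solution $(\beta,\phi)$, put $\delta=\beta-\beta_0$ and
$$
a(\tau)=\tilde P\{Z\Delta(\phi_\tau-\phi^0_\tau)\},\qquad c(\tau)=\tilde P\{Z(1-\Delta)(\phi_\tau-\phi^0_\tau)\},
$$
$$
M(\tau)=(\tilde P-P)\Big[Z\Big\{\Delta I(U\le\tau)-\int_0^\tau I(U\wedge V>\nu)\frac{d\nu}{1-\nu}\Big\}\Big].
$$
The expression in square brackets has mean zero under $P$. Hence (4) becomes
$$
A(\tau)\equiv a(\tau)+M(\tau)=-\int_0^\tau\{a(\nu)+c(\nu)\}\frac{d\nu}{1-\nu}. \tag{5}
$$
The definition of $\phi$ also gives the pointwise inequality
$$
(\phi_\tau-\phi^0_\tau)\,Z^\top\delta(\tau)\ge0. \tag{6}
$$

Let $\mathcal G$ consist of the intersections of at most $2p+8$ open or closed half-spaces in the coordinates $(Z,T,C,U,V)$. This is a VC class. Define
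$$
\|\tilde P-P\|=\sup_{G\in\mathcal G}|\tilde P(G)-P(G)|.
$$
By the layer-cake formula, this distance also controls integrals of bounded linear functions over the sets used below. In particular, $\sup_{\tau\le u}\|M(\tau)\|$ is at most a constant times $\|\tilde P-P\|$.

## 3. Stability of the integral equation

We use two conditions.

**R1.** There is a finite set $\mathcal T\subset[0,u_1]$, containing $0$ and $u_1$, for which one of the following holds.

(i) For some $\kappa<\infty$, each $\tau\in(0,u]\setminus\mathcal T$ has a number $\omega(\tau)\ge0$ such that
$$
\omega(\tau)\le\frac{Q_z(v')-Q_z(v)}{v'-v}\le\kappa\,\omega(\tau)
$$
for all $z\in\mathcal Z$ and all $v<v'$ within $\operatorname{dist}(\tau,\mathcal T)/2$ of $\tau$. Moreover, $S_Z(\tau)>0$ almost surely for each $\tau\in\mathcal T\cap(0,u]$.

(ii) $\mathcal Z$ is finite and $S_z(u_1)>0$ for every $z\in\mathcal Z$.

**R2.** If $\tau\in[0,u)$ and $P(V=\tau)>0$, then $\beta_0(\tau)$ is finite. Moreover, either $\beta_0$ is constant on some interval $[\tau,\tau+h)$, or
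$$
\beta_0(\tau+t)-\beta_0(\tau)=\ell(t)\{\gamma+o(1)\}\qquad(t\downarrow0), \tag{7}
$$
where $\inf_{\mathcal Z}z^\top\gamma>0$ and $\ell>0$ is regularly varying at 0 with index $\rho>0$.

In R1(i), the case $\omega=0$ describes an atom of $T$. At the points of $\mathcal T$, $\beta_0$ may jump in any direction, and the densities may vanish or diverge at a polynomial rate. Condition R1(ii) does not restrict $\beta_0$ at all. Condition R2 is void when $V$ has no atoms, and it holds at any level where $\beta_0$ has a right derivative $\gamma$ with $\inf_{\mathcal Z}z^\top\gamma>0$.

**Theorem 1.** *Under R1 and R2, there is a constant $K$ with the following property. For every probability measure $\tilde P$ on $\Omega$, every $\epsilon>\|\tilde P-P\|$ and every solution for $\tilde P$,*
$$
\sup_{0<\tau\le u}\|a(\tau)\|\le K\epsilon.
$$
*Moreover, for all $z\in\mathcal Z$ and all $\tau\le u$ with $\operatorname{dist}(\tau,\mathcal T)\ge2K\epsilon$,*
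$$
Q_z(\tau-K\epsilon)\le z^\top\beta(\tau)\le Q_z(\tau+K\epsilon). \tag{8}
$$

**Corollary 1.** *Under R1 and R2, every cadlag solution for $P$ equals $\beta_0$ on $(0,u)$.*

**Remark 1.** Consider the location-scale model $\beta_0(\tau)=\theta+q(\tau)\gamma$, with $\inf_{\mathcal Z}z^\top\gamma>0$. Let $q$ be, for example, a normal, logistic, extreme-value, Student or Weibull quantile function. Then R1(i) and R2 hold for *every* censoring distribution. If the model is heteroscedastic and $q(0)=-\infty$, its slopes are unbounded, so C4 fails whatever the censoring.

**Remark 2.** Under C1–C3, conditions R1(i) and R2 concern only the behavior of $\beta_0$ near level 0. There they are not nested with C4, which can tolerate an irregular tail if censoring is light. The proof of Theorem 1 is local, however. The conditions may be waived on any initial interval where the bound on $a$ is known by other means, such as Huang's argument under C4.

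## 4. Asymptotic study and inference

Let $\hat\beta$ be any solution for $\mathbb P_n$. No parameter space is imposed on it.

**Corollary 2.** *Assume R1 and R2.*

(i) *Almost surely, $\hat\beta\to\beta_0$ uniformly on every compact set of continuity points of $\beta_0$ in $(0,u]$.*

(ii) *For some $K'$ and all $n$ and $y>0$, the conclusions of Theorem 1 hold for $\hat\beta$ with $\epsilon=yn^{-1/2}$, with probability at least $1-K'e^{-y^2}$.*

Under R1(i), the rate is therefore $n^{-1/2}$ on compact subsets of $(0,u]\setminus\mathcal T$. At levels interior to an atom of $T$, $\hat\beta$ equals $\beta_0$ except with exponentially small probability.

For weak convergence we add a third condition.

**R3.** There is a finite set $\mathcal T_1\supset\mathcal T$ such that $\beta_0$ is continuously differentiable on $(0,u)\setminus\mathcal T_1$, and $P(V=\tau)=0$ for all $\tau\in\mathcal T_1\cap(0,u)$.

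Censoring before the 0th quantile is still allowed, as are atoms of $V$ at smooth levels. Let $\mathcal I$ be the subset of $(0,u)\setminus\mathcal T_1$ on which $\dot\beta_0\ne0$. Under R1(i), each component of $(0,u)\setminus\mathcal T_1$ either lies in $\mathcal I$ or is *flat*, meaning that $\beta_0$ is constant on it. On $\mathcal I$, define
$$
J(\tau)=E\Big\{\frac{ZZ^\top S_Z(\tau)}{Z^\top\dot\beta_0(\tau)}\Big\},\qquad
\Lambda(d\tau)=E\Big\{\frac{ZZ^\top I(V\in d\tau)}{Z^\top\dot\beta_0(\tau)}\Big\}.
$$
By R1(i) and (3), the norm of $\Lambda(d\nu)J(\nu-)^{-1}$ is at most a constant times $P(V\in d\nu)$. Hence, for each bounded cadlag $M$, the linear equation
$$
\alpha(\tau)=-M(\tau)-\int_0^\tau\alpha(\nu)\frac{d\nu}{1-\nu}-\int_{(0,\tau]\cap\mathcal I}\Lambda(d\nu)J(\nu-)^{-1}\alpha(\nu-) \tag{9}
$$
has a unique bounded cadlag solution, which depends continuously on $M$ [Gill and Johansen (1990)]. Set $\mathcal LM=J^{-1}\alpha$ on $\mathcal I$, and $\mathcal LM=0$ on the flat components.

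**Theorem 2.** *Assume R1(i), R2 and R3, and let $M_n$ be $M$ evaluated at $\tilde P=\mathbb P_n$. Uniformly on each compact subset of $(0,u)\setminus\mathcal T_1$,*
$$
\hat\beta-\beta_0=\mathcal LM_n+o_p(n^{-1/2}).
$$
*Thus $n^{1/2}(\hat\beta-\beta_0)$ converges weakly there to $\mathcal L\mathbb M$, where $\mathbb M$ is a centered Gaussian process with covariance $\int_0^{\tau\wedge\tau'}E\{ZZ^\top S_Z(\nu)\}\,d\nu$.*

*Let $\hat\beta^*$ solve the equation after the subjects are given i.i.d. nonnegative weights $\xi_i$, independent of the data, with unit mean and variance and $\int_0^\infty\Pr(\xi_1>x)^{1/2}dx<\infty$. Given the data, $n^{1/2}(\hat\beta^*-\hat\beta)$ has the same weak limit, in probability.*

**Remark 3.** Theorem 2 proves Huang's conjecture for piecewise smooth models of this kind, provided no censoring falls at the singular levels. It covers the discontinuous survival distribution simulated in Section 5.1 of Huang (2010), which lies outside his theory.

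## 5. Counterexamples

### 5.1. Censoring inside a zero-density interval

Let $Z=(1,Z_1)^\top$, with $Z_1$ uniform on $\{-1,0,1\}$. Let $T$ be independent of $Z$ and uniform on $[0,1]\cup[2,3]$. Given $Z_1=0$, let $C\in(1,5/4]$ with probability $1/2$. In all other cases let $C>3$. The distribution of $C$ may be continuous. Here $\bar\tau=1$, and R1(i) and R2 hold. Condition R3 fails only because $V$ has an atom at $1/2$.

**Theorem 3.** *In this model, for every $\tau\in(1/2,1)$, the estimated intercept satisfies*
$$
n^{1/2}\{\hat\beta^{(1)}(\tau)-\beta_0^{(1)}(\tau)\}\rightsquigarrow G-\tfrac25(1-\tau)|N|,
$$
*where $G$ and $N$ are independent centered normal variables and $\operatorname{var}N=2/3$.*

The limit has negative mean and nonzero third cumulant. Asymptotic normality therefore fails at every level above the zero-density interval, although $\beta_0$ is linear there. The last part of Theorem 1's conclusion still gives the root-$n$ rate, but the restriction on censoring in R3 cannot be dropped from Theorem 2.

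### 5.2. A second solution

**Theorem 4.** *There are models satisfying (1), with $p=5$, seven covariate values, continuous $T$ and $\bar\tau=1$, that have both of the following properties.*

(i) *Equation (4) for $P$ has a solution $\beta$, continuous on $(0,1)$, with $\beta(\tau)\ne\beta_0(\tau)$ for every $\tau\in(0,1)$.*

(ii) *For every $\tau\in(0,1)$, there is $k>0$ such that, for all large $n$, with probability at least $k$, every solution for $\mathbb P_n$ has $\|\hat\beta(\tau)-\beta_0(\tau)\|\ge k$.*

*The model can be chosen in either of two ways:*

(a) *$C$ takes two values, R1(i) holds, and both $\beta_0$ and $\beta$ are Lipschitz on $[0,1)$;*

(b) *conditions C1–C3 of Huang (2010) hold.*

The construction uses two covariate values at which every subject is censored before the 0th quantile. These subjects carry no information about $\beta_0$. A slightly tilted hyperplane nevertheless counts them as at risk, and this produces a larger tilt in another direction. The two directions take turns infinitely often as $\tau\downarrow0$.

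**Remark 4.** Version (b) shows that C4 cannot be deleted from Theorem 2 of Huang (2010). Version (a) shows that R2 cannot be deleted from Theorem 1 above. It also contradicts Proposition 2(ii) of Huang (2010). The proof of that proposition presumes an initial interval on which a solution stays strictly on one side of each atom of $(C,Z)$, and the second solution has no such interval.

## 6. Discussion

The results locate the difficulty in censoring that is concentrated at a single probability level. Where the quantile coefficient is smooth, such censoring does no harm. At a zero-density interval it preserves the rate but can destroy normality. Where the direction of the quantile coefficient oscillates, it can destroy consistency.

Some questions remain. We have computed the limit law beyond a censored zero-density interval only in the model of Theorem 3. We do not know whether R1 can be removed when $V$ has no atoms. Finally, our results concern exact solutions of (4), and we have not treated grid approximations.

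## Appendix A: Proofs of Theorem 1 and its corollaries

The letters $K$ and $k$ denote positive constants that may change from line to line. By (5), $A$ is Lipschitz on $[0,u_1]$ with a constant not depending on the solution. Also, $\|A\|+\epsilon$ and $\|a\|+\epsilon$ are comparable. Let $m$ be Lebesgue measure plus the distribution of $V$.

**Lemma 1.** (a) *If $h\ge3k_0^{-2}\{\|a(\tau)\|+\epsilon\}$ and $[\tau-h,\tau+h]\subset(0,u_1]$, then*
$$
k_0\|\delta(\tau)\|\le\sup_{\mathcal Z}\{Q_z(\tau+h)-Q_z(\tau-h)\}.
$$

(b) *Under R1, there are constants $K_0$ and $K_1$ with the following property. Put $r=r(\tau)=K_0\{\|A(\tau)\|+\epsilon\}$. If $\tau\le u$ and $r\le\operatorname{dist}(\tau,\mathcal T)/2$, then*
$$
Q_z(\tau-r)\le z^\top\beta(\tau)\le Q_z(\tau+r)\quad(z\in\mathcal Z), \tag{A.1}
$$
$$
\frac{\|a(\tau)\|+\|c(\tau)\|}{1-\tau}\le K_1\,m([\tau-r,\tau+r]). \tag{A.2}
$$
*Under R1(i), also $\|\delta(\tau)\|\le\omega(\tau)r$.*

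*Proof.* (a) Suppose the inequality fails. Then $|\phi_\tau-\phi^0_\tau|=1$ on both of the sets
$$
\{Z^\top\delta\ge k_0\|\delta\|,\ \Delta=1,\ \tau<U<\tau+h\},\qquad
\{Z^\top\delta\le-k_0\|\delta\|,\ \Delta=1,\ \tau-h<U<\tau\}.
$$
By (3), their total $\tilde P$-mass is at least $k_0h-2\epsilon$. By (6), $\|a\|\,\|\delta\|\ge\delta^\top a\ge k_0\|\delta\|(k_0h-2\epsilon)$. This contradicts the choice of $h$.

(b) Under R1(i), part (a) gives $\|\delta\|\le K\omega(\tau)(\|a\|+\epsilon)$. For large $K_0$, we get $R\|\delta\|\le\omega(\tau)r$, and (A.1) follows.

Under R1(ii), the vector $(\operatorname{sign}z^\top\delta)_{z\in\mathcal Z}$ takes finitely many values. For each nonzero value $s$, fix a unit vector $b_s$ having those signs. By (6), if $\delta$ has sign pattern $s$ and $z^\top\delta\ne0$, then
$$
\|a\|\ge b_s^\top a\ge k\,\tilde P\{\Delta|\phi_\tau-\phi^0_\tau|I(Z=z)\}.
$$
If (A.1) failed at $z$, the last expectation would be at least $kr-\epsilon$. This is impossible for large $K_0$.

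Finally, by (A.1) and (2), a censored subject with $\phi_\tau\ne\phi^0_\tau$ has $|V-\tau|\le r$. This gives (A.2). ∎

The next two lemmas concern arbitrary sequences of measures $P_n$ on $\Omega$, numbers $\epsilon_n>\|P_n-P\|$, and corresponding solutions. A subscript $n$ marks the associated quantities.

**Lemma 2.** *Assume R1. Suppose that $\epsilon_n\to0$, $\nu_n\to\tau\in[0,u]$ and $a_n(\nu_n)\to0$. With $b_n=\beta_n(\nu_n)$,*
$$
P(V>\tau,\ C\le Z^\top b_n)+P(V<\tau,\ C\ge Z^\top b_n)\to0.
$$
*In particular, $c_n(\nu_n)\to0$ if $P(V=\tau)=0$.*

*Proof.* First let $\tau=0$. The first component of $a_n$ shows that $P(\Delta=1,X<Z^\top b_n)\to0$. By (2) and the independence of $U$, this probability is at least $hP(V>h,C\le Z^\top b_n)$ for each $h\in(0,1)$. Let $n\to\infty$ and then $h\downarrow0$.

Now let $\tau>0$. By Lemma 1(a), $b_n$ is bounded, so we may assume $b_n\to b$. Then $\delta_n(\nu_n)^\top a_n(\nu_n)\to0$.

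Suppose that $Z^\top b>Q_Z(\tau)$ and $S_Z(\tau)>0$ with positive probability. By right continuity, for some $h>0$ the set
$$
\{Z^\top b>Q_Z(\tau+h)+h,\ \Delta=1,\ \tau+h/2<U<\tau+h\}
$$
has positive probability. On this set, $(\phi_{\nu_n}-\phi^0_{\nu_n})Z^\top\delta_n(\nu_n)\ge h/2$ for large $n$. In view of (6), this is a contradiction. The same argument applies from below. Thus
$$
Q_Z(\tau-)\le Z^\top b\le Q_Z(\tau) \tag{A.3}
$$
almost surely on $\{S_Z(\tau)>0\}$.

By R1, either this event has probability one or $\beta_0$ is continuous at $\tau$. In the second case, (3) gives $b=\beta_0(\tau)$. So (A.3) holds almost surely in both cases. By (2), $V>\tau$ implies $C>Q_Z(\tau)$, and $V<\tau$ implies $C<Q_Z(\tau-)$. Dominated convergence completes the proof. ∎

**Lemma 3.** *Assume R1 and R2. Let $\tau\in[0,u)$ and $t_n\downarrow0$. If $\epsilon_n=o(t_n)$ and $A_n(\tau)=o(t_n)$, then $A_n(\tau+t_n)=o(t_n)$.*

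*For $\tau=0$, the hypothesis $\epsilon_n=o(t_n)$ may be weakened. It suffices that $\epsilon_n\to0$ and that, for each $L$, $|P_n(G)-P(G)|=o(t_n)$ uniformly over those $G\in\mathcal G$ contained in $\{U\le Lt_n\}$.*

*Proof.* We have $a_n\to0$ uniformly on $(\tau,\tau+t_n]$. If $P(V=\tau)=0$, Lemma 2 gives the same for $c_n$, and the result follows from (5).

Suppose then that $P(V=\tau)>0$. Put $\ell_n=\ell(t_n)$ in case (7), and $\ell_n=0$ in the constant case. Write
$$
S=S_Z(\tau),\quad\bar z=E(ZS),\quad\xi=X-Q_Z(\tau),\quad\phi=\phi_{\tau+t},\quad\phi^0=\phi^0_\tau,
$$
$$
x(t)=\beta_n(\tau+t)-\beta_0(\tau),\quad d(t)=P_n\{Z\Delta(\phi-\phi^0)\},\quad W(t)=P_n\{\Delta(\phi-\phi^0)\xi\}.
$$
Order symbols below are uniform in $t\le t_n$.

*Step 1: dynamics.* By (4), $d$ is Lipschitz, with $d(0)=o(t_n)$ and
$$
(1-\tau-t)\dot d=P_n\{Z(1-\phi^0)\}-d+P_n\{Z(1-\Delta)\phi^0(1-\phi)\}-P_n\{Z(1-\Delta)(1-\phi^0)\phi\}.
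$$
The first term tends to $(1-\tau)\bar z$. The last tends to zero by Lemma 2. Thus
$$
\dot d=\bar z+g+o(1),\qquad g(t)=\frac{P_n\{Z(1-\Delta)\phi^0(1-\phi)\}}{1-\tau-t}. \tag{A.4}
$$
A subject contributing to $g$ satisfies $Z^\top\beta_n(\tau+t)\le C\le Q_Z(\tau)$. Hence $x^\top g\le0$.

Since $P_n\{Z\Delta I(\tau<U\le\tau+t_n)\}=t_n\bar z+o(t_n)$, we have $a_n(\tau+t_n)=\int_0^{t_n}g+o(t_n)$. Also $M_n(\tau+t_n)=o(t_n)$. It therefore suffices to prove that $\int_0^{t_n}\|g\|=o(t_n)$.

The definition of $\phi$ gives $0\le W\le x^\top d$, and
$$
W(t')-W(t)\ge x(t)^\top\{d(t')-d(t)\}\qquad\text{for all }t,t'. \tag{A.5}
$$
As $x$ is locally bounded, $W$ is locally Lipschitz and $\dot W=x^\top\dot d$ almost everywhere. Put $N^\pm=E\{S(Z^\top x)^\pm\}$, where $y^\pm$ are the positive and negative parts of $y$. Then $N^++N^-\ge k_0^2\|x\|$ by (3), and
$$
\dot W\le N^+-N^-+o(\|x\|). \tag{A.6}
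$$

*Step 2: a dichotomy.* We claim that for each $\eta>0$ there is $L$ such that, for large $n$,
$$
N^+\ge\eta\|x\|\implies\|x\|\le L\ell_n. \tag{A.7}
$$
Indeed, if $x\ne0$, the hypothesis gives $E\{SI(Z^\top x\ge\eta\|x\|/2)\}\ge\eta/(2R)$. Suppose that
$$
\eta\|x\|/2>\sup_{\mathcal Z}\{Q_z(\tau+L_1t_n)-Q_z(\tau)\}.
$$
Then $\phi-\phi^0=1$ on $\{Z^\top x\ge\eta\|x\|/2,\ \Delta=1,\ \tau<U\le\tau+L_1t_n\}$. As in Lemma 1(a), this gives $\|d\|\ge\eta^2L_1t_n/(4R)-o(t_n)$. For large $L_1$, this contradicts $\|d\|\le Kt_n$. The displayed supremum is $O(\ell_n)$ by R2, which proves (A.7).

Now distinguish the cases $N^+\le N^-/2$ and $N^+>N^-/2$. By (A.6) and (A.7), for almost every $t$,
$$
\dot W\le-k\|x\|\qquad\text{or}\qquad\|x\|\le L\ell_n. \tag{A.8}
$$

*Step 3: a starting point.* We find $t^*=o(t_n)$ such that $W(t^*)=o(\ell_nt_n)$. When $\ell_n=0$, this means $W(t^*)=0$.

- If $\tau=0$, then $W(t)\le Kt\sup_{\mathcal Z}\{z^\top x(t)\}^+$. So $W(0+)=0$, and we take $t^*=0$.
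- If R1(i) holds and $\tau\notin\mathcal T$, Lemma 1(b) gives $\|x(0)\|\le\omega(\tau)\,o(t_n)$. Since $\omega(\tau)t_n=O(\ell_n)$ and $W\le x^\top d$, we again take $t^*=0$.
- In the remaining cases, $S>0$ almost surely. Choose $t^*=o(t_n)$ with $d(0)=o(t^*)$.

In the last case, (A.4) gives, at $t^*$,
$$
0\le x^\top d\le t^*\{N^+-N^-+KE(Z^\top x)^++o(\|x\|)\}.
$$
Hence $E(Z^\top x)^+\ge k\|x\|$. Because $S>0$ almost surely, it follows that $N^+\ge\eta\|x\|$ for a fixed $\eta>0$. By (A.7), $W(t^*)\le L\ell_n\|d(t^*)\|=o(\ell_nt_n)$.

*Step 4: the constant case.* Here (A.8) gives $\dot W\le-k\|x\|$ almost everywhere. Since $W\ge0$ and $W(t^*)=0$, we have $x=0$ almost everywhere on $[t^*,t_n]$. A subject contributing to $g$ would then have $C=Q_Z(\tau)$, which is an atom of $F_Z$. This does not occur on $\Omega$. So $g=0$ almost everywhere on $[t^*,t_n]$, as required.

*Step 5: case (7).* By regular variation and monotonicity,
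$$
\{Q_z(\tau+st_n)-Q_z(\tau)\}/\ell_n\to s^\rho z^\top\gamma,
$$
uniformly in $z$ and in bounded $s\ge0$. Put $\bar\gamma=\gamma^\top\bar z$, and let $E^*$ denote expectation under the probability measure $(SZ^\top\gamma/\bar\gamma)\,dP$. Define
$$
y=\frac{(Z^\top x)^+}{\ell_nZ^\top\gamma},\qquad w(s)=\frac{(\rho+1)W(st_n)}{\bar\gamma\ell_nt_n}.
$$
When $\|x\|\le L\ell_n$, we retain in $W$ only the subjects with $U>\tau$ and $\xi<Z^\top x$. This gives
$$
W\ge\ell_nt_n\Big\{E\int_0^{y^{1/\rho}}S\,Z^\top\gamma\,s^\rho\,ds-o(1)\Big\},
\quad\text{that is,}\quad w\ge E^*y^{1+1/\rho}-o(1).
$$
For the same $x$, (A.6) gives $\dot w\le(\rho+1)E^*y+o(1)$. Otherwise $\dot w\le0$, by (A.8). By Jensen's inequality, there is $\theta_n\downarrow0$ such that, in both cases,
$$
\dot w\le(\rho+1)(w+\theta_n)^{\rho/(\rho+1)}+\theta_n.
$$
So the derivative of $(w+\theta_n)^{1/(\rho+1)}$ is at most $1+o(1)$. Step 3 now yields $w(1)\le1+o(1)$.

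Pointwise, $(\phi-\phi^0)(\ell_nZ^\top\gamma-\xi)\le(1-\phi^0)(\ell_nZ^\top\gamma-\xi)^+$. Therefore
$$
\begin{aligned}
\ell_n\gamma^\top d(t_n)&\le W(t_n)+P_n\{\Delta I(U>\tau)(\ell_nZ^\top\gamma-\xi)^+\}\\
&\le\bar\gamma\ell_nt_n\Big\{\frac1{\rho+1}+\int_0^1(1-s^\rho)\,ds+o(1)\Big\}=\bar\gamma\ell_nt_n\{1+o(1)\}.
\end{aligned}
$$
By (A.4), $\int_0^{t_n}\gamma^\top g\le o(t_n)$. Since $\gamma^\top g\ge k\|g\|$, the conclusion follows.

When $\tau=0$, accuracy $o(t_n)$ of $P_n$ was used only on subsets of $\{U\le Lt_n\}$. This proves the last assertion. ∎

*Proof of Theorem 1.* Call an open interval $I$ *light* if it avoids $\mathcal T$ and $m(I)\le1/(4K_0K_1)$. Every level has light intervals immediately to its left and right.

Suppose that $I$ is light, that $[v,v']\subset I\cap[0,u]$, and that $r(\nu)\le\operatorname{dist}(\nu,I^c)/2$ on $[v,v']$. Put $r^*=\sup_{[v,v']}r$. By (5), (A.2) and Fubini's theorem, $r^*\le r(v)+2K_0K_1r^*m(I)$. Thus
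$$
r^*\le2r(v). \tag{A.9}
$$

Call $\tau\le u$ *good* if there is $K$ such that $\sup_{[0,\tau]}r\le K\epsilon$ for all $\tilde P$, $\epsilon$ and solutions. Only small $\epsilon$ need be considered. The level 0 is good. Let $\tau$ be the supremum of the good levels.

We first show that $\tau$ is good. If $\tau>0$, choose a light interval $(\tau-2t_0,\tau)$. We have $r(\tau-t_0)\le K\epsilon$. By (A.9) and the continuity of $r$, we get $r\le2K\epsilon$ on $[\tau-t_0,\tau-5K\epsilon]$. The Lipschitz bound on $A$ covers the remaining interval.

Suppose now that $\tau<u$. There are $\lambda$ and $t_0>0$ such that
$$
r(\tau+t)\le t/2\qquad\text{whenever }\lambda\epsilon\le t\le t_0.
$$
Otherwise there would be a sequence of violations with $n\epsilon_n\le t_n\le1/n$, contrary to Lemma 3. Shrink $t_0$ so that $(\tau,\tau+2t_0)$ is light and $\tau+t_0\le u$. By (A.9), $r\le\lambda\epsilon$ on $[\tau+\lambda\epsilon,\tau+t_0]$. The Lipschitz bound covers $[\tau,\tau+\lambda\epsilon]$. So $\tau+t_0$ is good, a contradiction.

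Hence $u$ is good, and (8) follows from (A.1). ∎

*Proof of Corollaries 1 and 2.* For $\tilde P=P$, let $\epsilon\downarrow0$ to obtain $a=0$. Lemma 1(a) gives $\beta=\beta_0$ at continuity points of $\beta_0$, and right continuity gives equality on $(0,u)$.

Since $\mathcal G$ is a VC class, $\|\mathbb P_n-P\|\to0$ almost surely, and $\Pr(n^{1/2}\|\mathbb P_n-P\|\ge y)\le K'e^{-y^2}$ [van der Vaart and Wellner (1996), Section 2.14]. Theorem 1 and Lemma 1(a) then give Corollary 2. ∎

## Appendix B: Proof of Theorem 2

Consider first deterministic measures $P_n$ on $\Omega$ and numbers $\epsilon_n\to0$ such that $\|P_n-P\|=O(\epsilon_n)$ and
$$
\sup\{|P_n(G)-P(G)|:G\in\mathcal G,\ P(G)\le\eta_n\}=o(\epsilon_n)\quad\text{whenever }\eta_n\to0. \tag{B.1}
$$
We prove that $\delta_n=\mathcal LM_n+o(\epsilon_n)$, locally uniformly on $(0,u)\setminus\mathcal T_1$. It suffices to argue along subsequences.

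By (B.1), we may assume that $M_n/\epsilon_n$ converges uniformly to a continuous function $M$. By the proof of Theorem 1, $r_n\le\lambda\epsilon_n/2$ on $[0,u]$ for some constant $\lambda$. On compact subsets of flat components, Lemma 1(b) and (2) give $\delta_n=c_n=0$ for large $n$. On compact subsets of $\mathcal I$, they give $\|\delta_n\|\le K\omega\epsilon_n$.

*Step 1: local expansion.* Fix $\tau\in\mathcal I$ and put $\gamma=\dot\beta_0(\tau)$. Near $Q_z(\tau)$, $F_z$ has density $\{1+o(1)\}/z^\top\gamma$, uniformly in $z$. Let $\nu_n\to\tau$. By (B.1),
$$
a_n(\nu_n)=E\Big\{Z\int_{\nu_n}^{F_Z\{Z^\top\beta_n(\nu_n)\}}S_Z(v)\,dv\Big\}+o(\epsilon_n).
$$
Consequently,
$$
a_n(\nu_n)=J(\tau\pm)\,\delta_n(\nu_n)+o(\epsilon_n)\qquad\text{if }\pm(\nu_n-\tau)\ge\lambda\epsilon_n. \tag{B.2}
$$
If $P(V=\tau)=0$, no restriction on $\nu_n-\tau$ is needed.

*Step 2: crossing a level.* On the window $|\nu-\tau|\le\lambda\epsilon_n$, define
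$$
b(\nu)=\beta_n(\tau-\lambda\epsilon_n)+(\nu-\tau+\lambda\epsilon_n)\gamma,\qquad e=\beta_n-b=O(\epsilon_n),
$$
$$
W(\nu)=P_n[\Delta\{\phi_\nu-I(X<Z^\top b)\}(X-Z^\top b)]\ge0.
$$
This function vanishes at the left end of the window. The argument used for (A.5) shows that it is Lipschitz and that, almost everywhere,
$$
\dot W=\frac{P_n\{Z^\top e\,(1-\phi_\nu)\}}{1-\nu}-P_n[Z^\top\gamma\,\Delta\{\phi_\nu-I(X<Z^\top b)\}].
$$
Let $\Theta=E(C\wedge Z^\top\beta_n-C\wedge Z^\top b)$. By (B.1) and the form of the density, the subtracted term equals $\Theta+o(\epsilon_n)$. Since $\Pr(T>Z^\top\beta_n\mid Z)=1-\nu+o(1)$, the first term is at most
$$
E\{(Z^\top e)^+I(C\ge Z^\top\beta_n)-(Z^\top e)^-I(C>Z^\top\beta_n)\}+o(\epsilon_n)\le\Theta+o(\epsilon_n).
$$
Thus $W=o(\epsilon_n^2)$ on the window. On the other hand, (B.1) and (3) give $W\ge k\|e\|^2-o(\epsilon_n^2)$. Hence $e=o(\epsilon_n)$, and $\delta_n$ varies by $o(\epsilon_n)$ over the window.

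*Step 3: compactness.* Let $h_n\to0$. By (A.2), the variation of $A_n$ on $[\tau+\lambda\epsilon_n,\tau+h_n]$ is at most $K\epsilon_n\,m((\tau,\tau+2h_n])=o(\epsilon_n)$. By (B.2), $\delta_n$ therefore varies by $o(\epsilon_n)$ there. The same holds to the left of $\tau$.

Together with Step 2, this makes $\delta_n/\epsilon_n$ asymptotically equicontinuous on $\mathcal I$. Along a subsequence, it converges locally uniformly to a continuous function $\zeta$ with $\|\zeta\|\le K\omega$.

*Step 4: the censoring term.* Let $[v,v']\subset\mathcal I$, where neither endpoint is an atom of $V$. A censored subject with $V\in(v,v')$ has $C=Q_Z(V)$. The hyperplane $\beta_n(\nu)$ passes this subject at
$$
\nu=V-\epsilon_n\Big\{\frac{Z^\top\zeta(V)}{Z^\top\dot\beta_0(V)}+o(1)\Big\},
$$
uniformly over such subjects. Subjects whose level $V$ is within $\lambda\epsilon_n$ of an endpoint contribute $o(\epsilon_n)$ to $\int_v^{v'}c_n$, and those farther outside the interval contribute nothing. Since $\Pr(\Delta=0\mid Z,V)=1-V$, Fubini's theorem gives
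$$
\epsilon_n^{-1}\int_v^{v'}c_n(\nu)\frac{d\nu}{1-\nu}\to\int_{(v,v']}\Lambda(d\nu)\zeta(\nu). \tag{B.3}
$$

Next let $\tau\in\mathcal T_1\cap[0,u)$. The window $|\nu-\tau|\le\lambda\epsilon_n$ contributes $o(\epsilon_n)$ to $\int c_n(\nu)\,d\nu/(1-\nu)$. For $\tau>0$, this follows from R3 and Lemma 2. For $\tau=0$, it follows from (5) and the last assertion of Lemma 3, with $t_n=\lambda\epsilon_n$.

By (A.2), the rest of a small $h$-neighborhood of $\tau$ contributes at most $K\epsilon_n\,m(\{0<|\nu-\tau|\le2h\})$. After division by $\epsilon_n$, this tends to zero with $h$. So (B.3) extends to the interval $(0,v']$, with the right side taken over $(0,v']\cap\mathcal I$, for every $v'<u$ that is not an atom of $V$.

*Step 5: conclusion.* The functions $\epsilon_n^{-1}\int_0^\tau a_n(\nu)\,d\nu/(1-\nu)$ are uniformly Lipschitz, so they converge along a further subsequence. By (5) and Step 4, $a_n/\epsilon_n$ converges off the atoms of $V$ to a bounded cadlag function $\alpha$ satisfying
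$$
\alpha(\tau)=-M(\tau)-\int_0^\tau\alpha(\nu)\frac{d\nu}{1-\nu}-\int_{(0,\tau]\cap\mathcal I}\Lambda(d\nu)\zeta(\nu).
$$
By Step 1, $\alpha=J\zeta$ on $\mathcal I$ off those atoms. As $\zeta$ is continuous, $\zeta(\nu)=J(\nu\pm)^{-1}\alpha(\nu\pm)$ throughout $\mathcal I$. Thus $\alpha$ solves (9) and $\zeta=\mathcal LM$, which proves the deterministic statement.

The class $\mathcal G$ is Donsker. So, with probability as close to one as desired, $n^{1/2}(\mathbb P_n-P)$ lies within $o(1)$ of a fixed compact set of uniformly continuous functions. Any sequence of samples chosen from these events satisfies our hypotheses with $\epsilon_n=n^{-1/2}$. This gives the stochastic expansion. The limit of $n^{1/2}M_n$ is $\mathbb M$, because its summands are counting-process martingales with the stated covariance.

Equation (4) is unchanged when the weights are normalized to sum to one. By the multiplier central limit theorems [Kosorok (2008), Chapter 10], the same argument applies to the weighted empirical measure. It gives $\hat\beta^*-\hat\beta=\mathcal L(M_n^*-M_n)+o_p(n^{-1/2})$, and $n^{1/2}(M_n^*-M_n)$ converges conditionally to $\mathbb M$. ∎

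## Appendix C: Proof of Theorem 3

Let $Y_\pm=(1\pm Z_1)/2$, and define
$$
D_\pm(\tau)=\mathbb P_n(Y_\pm\Delta\phi_\tau),\qquad m_\pm=\mathbb P_nY_\pm,\qquad\theta_\pm=\mathbb P_n\{Y_\pm I(U<1/2)\}.
$$
Put $\hat\tau_\pm=\theta_\pm/m_\pm$ and $\hat\tau=\hat\tau_+\wedge\hat\tau_-$. Put also $\sigma(\tau)=\mathbb P_n\{(1-\Delta)\phi_\tau\}$ and $\hat\pi=\mathbb P_n(1-\Delta)$, so that $\hat\pi\to1/12$. All censored subjects have $Z_1=0$, so (4) reads
$$
(1-\tau)\dot D_\pm=m_\pm-D_\pm-\sigma/2. \tag{C.1}
$$
Let $y_-,y_0,y_+$ be the fitted values at $Z_1=-1,0,1$. They satisfy $2y_0=y_-+y_+$.

If $\sigma>0$, then $y_0>1$, and at least one of $y_\pm$ exceeds 1. The corresponding $D_\pm$ is then at least $\theta_\pm$. Thus $\sigma=0$ until one of these thresholds is reached, and $D_\pm=\tau m_\pm$ on $[0,\hat\tau]$.

The rest of the argument holds with probability tending to one. Both $D_\pm$ are nondecreasing, and by (C.1) they increase strictly just after $\hat\tau$. So for $\tau>\hat\tau$, one of them exceeds its threshold, say $D_+>\theta_+$.

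Suppose that $\sigma<\hat\pi$. Then $y_0\le5/4$. The inequality $D_+>\theta_+$ forces $y_+\ge2$, and hence $y_-\le1/2$. It follows that
$$
D_-\le\theta_--\mathbb P_n(Z_1=-1,\ 1/2<X\le1)=\theta_--1/12+o_p(1).
$$
This contradicts $D_-\ge\hat\tau m_-=\theta_--o_p(1)$. Hence $\sigma=\hat\pi$ for all $\tau>\hat\tau$.

Solving (C.1) and adding its two components gives
$$
a^{(1)}(\tau)=\tau-\hat\pi\frac{\tau-\hat\tau}{1-\hat\tau}-\mathbb P_n\{\Delta I(U\le\tau)\}.
$$
The right side vanishes at the population values, where its derivative in $\hat\tau$ is $(1-\tau)/3$. Now
$$
\hat\tau=\tfrac12(\hat\tau_++\hat\tau_-)-\tfrac12|\hat\tau_+-\hat\tau_-|,
$$
$$
n^{1/2}(\hat\tau_+-\hat\tau_-)=2n^{1/2}\mathbb P_n[Z_1\{I(U<1/2)-1/2\}]+o_p(1)\rightsquigarrow N.
$$
The remaining terms in the expansion of $a^{(1)}$ are sample means of functions that are even in $Z_1$. They are therefore asymptotically normal and independent of $N$.

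Step 1 of Appendix B does not use R3 at level $1/2$. It gives $a(\tau)=J(\tau)\delta(\tau)+o_p(n^{-1/2})$, with $J(\tau)=\operatorname{diag}(5/12,1/3)$. The coefficient of $|N|$ is thus $-\frac{12}5\cdot\frac{1-\tau}3\cdot\frac12=-\frac25(1-\tau)$. ∎

## Appendix D: Proof of Theorem 4

### The model

Equation (4) is equivariant under linear changes of coordinates. We may therefore take the intercept to be the sum of the five coordinates of $Z$. Let $Z$ equal each unit vector $e_1,\dots,e_5$ with probability $\pi$. Let it equal each of
$$
z_A=e_5+(e_1-e_2)-12(e_3-e_4),\qquad z_B=e_5-12(e_1-e_2)+(e_3-e_4)
$$
with probability $\mu\pi$, where $\mu=10^{-4}$. Put $\theta=\mu/2$, $H=200/\theta$ and $t_j=4^{-j}$ for $j\ge3$.

Choose smooth functions $g_A,g_B:(0,1)\to[1,H]$ that equal 1 on $[1/8,1)$. On $[t_j,3t_j]$, let $(g_A,g_B)$ equal $(H,1)$ for even $j$ and $(1,H)$ for odd $j$. Let
$$
\beta_0=(Q_1,\dots,Q_5)^\top,\qquad Q_1=Q_2=Q_A,\qquad Q_3=Q_4=Q_B.
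$$
The two versions are as follows, with $l\in\{A,B\}$.

(a) $Q_l(\tau)=\int_0^\tau g_l$ and $Q_5(\tau)=\tau$. At $z_A$ and $z_B$, $C=0$. Elsewhere $C=H+1$.

(b) $Q_l(\tau)=1-\int_\tau^1g_l(\nu)\nu^{-1}(1-\nu)^{-1/2}d\nu$, and $Q_5$ is the Beta(2,2) quantile function. At $z_A$ and $z_B$, $C+1$ is Beta(2,2). Elsewhere $C-2$ is Beta(2,2).

The quantile function at both $z_A$ and $z_B$ is $Q_5$, so (1) holds. Subjects at these two points are always censored, and the others never are. In particular, $\bar\tau=1$. Version (a) satisfies R1(i) with $\omega=1$ and $\kappa=H$. Version (b) has bounded continuous densities and satisfies C1–C3.

Let $j$ be even, let $v_1,\dots,v_5\in[t_j,3t_j]$, and put $b=(Q_1(v_1),\dots,Q_5(v_5))^\top$. Then
$$
v_2-v_1\ge\theta t_j\implies z_A^\top b<C\ \text{ for every subject at }z_A. \tag{D.1}
$$
Indeed, in (a) we have $z_A^\top b\le(3-200+24)t_j<0$. In (b) we have $z_A^\top b\le1-200/3+48<-1$. For odd $j$, the same holds with $v_4-v_3$ and $z_B$.

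### Amplification

For a solution for $\tilde P$, put $\tilde\pi_i=\tilde P(Z=e_i)$ and
$$
\lambda_i(\tau)=\tilde P(\phi_\tau\mid Z=e_i),\qquad
s_l(\tau)=\frac1\pi\int_0^\tau\tilde P\{(1-\phi_\nu)I(Z=z_l)\}\frac{d\nu}{(1-\nu)^2}.
$$
Equation (4) is equivalent to
$$
\lambda_i=\tau+(1-\tau)\frac{\pi}{\tilde\pi_i}\big\{z_A^{(i)}s_A+z_B^{(i)}s_B\big\},\qquad i=1,\dots,5. \tag{D.2}
$$
Write $\beta_i=Q_i(v_i)$. When $\tilde P=P$, we have $v_i=\lambda_i$ and $|\lambda_i-\tau|\le13\mu\tau$.

Consider the window $\mathcal W_j=[3t_j/2,5t_j/2]$. Suppose that $\tilde P(Z=z_l)\ge\theta\pi$ for both $l$. Suppose also that, throughout $\mathcal W_j$, all the $v_i$ lie in $[t_j,3t_j]$ and
$$
\begin{aligned}
v_2-v_1&\ge2(1-\tau)(12s_B-s_A)-2\theta t_j,\\
v_4-v_3&\ge2(1-\tau)(12s_A-s_B)-2\theta t_j.
\end{aligned} \tag{D.3}
$$
By (D.2), these hypotheses hold for $\tilde P=P$. They imply the following.

> $(*)$ If $j$ is even and $s_B\ge\theta t_{j+1}$ at the start of $\mathcal W_j$, then $s_A\ge\theta t_j$ at its end. For odd $j$, the same holds with $A$ and $B$ interchanged.

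To see this, recall that $s_A$ and $s_B$ are nondecreasing. If the conclusion failed, then $s_A<\theta t_j$ and $12s_B\ge3\theta t_j$ throughout the window. By (D.3), $v_2-v_1\ge\theta t_j$ there. By (D.1), $\dot s_A\ge\theta$ throughout a window of length $t_j$, which is a contradiction.

### A second population solution

For $\tilde P=P$, put $\beta_i=Q_i(\lambda_i)$, with $\lambda_i$ given by (D.2). Equation (4) then amounts to $s_l(0+)=0$ and the differential inclusion
$$
\dot s_l\in\frac{\mu}{(1-\tau)^2}\big[\Pr(C>z_l^\top\beta\mid Z=z_l),\ \Pr(C\ge z_l^\top\beta\mid Z=z_l)\big]. \tag{D.4}
$$
The choice within the interval determines $\phi$ on ties. The right side is bounded and upper semicontinuous for $\tau\le1/4$, with compact convex values. So solutions exist from each initial point, and uniform limits of solutions are solutions [Filippov (1988), Section 7].

For even $j$, start at $\tau=3t_j/2$ with $s_A=0$ and $s_B=\theta t_{j+1}$, and solve up to $\tau=1/4$. The bound $s_l\le\mu\tau/(1-\tau)$ persists, so $(*)$ applies in $\mathcal W_j,\mathcal W_{j-1},\dots,\mathcal W_3$ in turn. Let $j\to\infty$. By the Arzelà–Ascoli theorem, we obtain a solution on $(0,1/4]$ with $s_l(0+)=0$ and
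$$
(s_A+s_B)(5t_j/2)\ge\theta t_j\qquad\text{for every }j\ge3. \tag{D.5}
$$

Keep $s_A$ and $s_B$ constant after $\tau=1/4$. Then $\lambda_i\ge1/8$ and $|\lambda_i-\tau|\le5\mu(1-\tau)$. In both versions, $|\beta_1-\beta_2|$ and $|\beta_3-\beta_4|$ are at most $100\mu$. Hence $z_l^\top\beta\ge1/4-1300\mu>0$, and (D.4) continues to hold.

The bound $|\lambda_i-\tau|\le13\mu\tau$ keeps $z^\top\beta$ bounded above near 0 in both versions. In version (a), $\beta$ is Lipschitz. By (D.2) and (D.5), $\lambda_5>\tau$ on all of $(0,1)$. This proves (i).

### Inconsistency

Fix a large constant $N_0$. Choose an even $j=j_n$ with $N_0\le nt_j<16N_0$, and put $\sigma=5\theta t_j$. Let $E_n$ be the event that no subject at $e_2$ has $U<\sigma$. Its probability $(1-\pi\sigma)^n$ is bounded away from zero.

Given $E_n$ and the covariates, the values $(U-\sigma)/(1-\sigma)$ at $e_2$ are independent and uniform. So are the values $U$ at the other $e_i$. Let $\hat F_i$ be the corresponding empirical distribution functions, based on $n_i$ observations. Since $\hat F_i(v)/v$ is a reverse martingale, Doob's inequality gives
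$$
\Pr\Big\{\sup_{v\ge t_j/2}|\hat F_i(v)/v-1|>\theta/10\Big\}\le\frac{200}{\theta^2n_it_j}.
$$
Take $N_0$ large. With conditional probability at least $1/2$, all five suprema are then at most $\theta/10$, and all seven group frequencies are within a factor $1+o(1)$ of their expectations. We work on this event, with any solution for $\mathbb P_n$.

Put $\tilde v_2=(v_2-\sigma)/(1-\sigma)$, and $\tilde v_i=v_i$ for $i\ne2$. Then $\hat F_i(\tilde v_i-)\le\lambda_i\le\hat F_i(\tilde v_i)$. Let $3\le j'\le j$. On $\mathcal W_{j'}$, (D.2) gives $|\lambda_i-\tau|\le14\mu\tau$, and therefore
$$
|\tilde v_i-\lambda_i|\le\theta t_{j'}/2,\qquad0.9\sigma\le v_2-\tilde v_2\le\sigma.
$$
Thus the hypotheses of $(*)$ hold in all these windows.

In the first window $\mathcal W_j$, as long as $s_A<\theta t_j$,
$$
v_2-v_1\ge0.9\sigma-2\theta t_j-\theta t_j-o(t_j)\ge\theta t_j.
$$
By (D.1), $s_A\ge\theta t_j$ at the end of this window. Repeated use of $(*)$ now gives (D.5) for all indices from $j_n$ down to 3.

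Finally, fix $\tau\in(0,1)$ and an index $j'\ge3$ with $5t_{j'}/2\le\tau$. For large $n$, (D.2) gives $\lambda_5(\tau)\ge\tau+(1-\tau)\theta t_{j'}/2$. Apply the Glivenko–Cantelli theorem to the group at $e_5$. Outside an event of probability tending to zero,
$$
\hat\beta_5(\tau)\ge Q_5\{\tau+(1-\tau)\theta t_{j'}/4\}>Q_5(\tau).
$$
The middle quantity does not depend on $n$, which proves (ii). ∎

## References

Bressan, A. (1988). Unique solutions for a class of discontinuous differential equations. *Proc. Amer. Math. Soc.* **104** 772–778.

Dafermos, C. M. (1979). The second law of thermodynamics and stability. *Arch. Rational Mech. Anal.* **70** 167–179.

DiBenedetto, E. and Showalter, R. E. (1981). Implicit degenerate evolution equations and applications. *SIAM J. Math. Anal.* **12** 731–751.

Filippov, A. F. (1988). *Differential Equations with Discontinuous Righthand Sides*. Kluwer, Dordrecht.

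Gill, R. D. and Johansen, S. (1990). A survey of product-integration with a view toward application in survival analysis. *Ann. Statist.* **18** 1501–1555.

He, X., Pan, X., Tan, K. M. and Zhou, W.-X. (2022). Scalable estimation and inference for censored quantile regression process. *Ann. Statist.* **50** 2899–2924.

Huang, Yijian (2010). Quantile calculus and censored regression. *Ann. Statist.* **38** 1607–1637.

Huang, Ying, Ma, H., Zhang, B. and Zheng, Q. (2026). Censored quantile regression for streaming data. arXiv:2612.04839.

Koenker, R. and Bassett, G. (1978). Regression quantiles. *Econometrica* **46** 33–50.

Kosorok, M. R. (2008). *Introduction to Empirical Processes and Semiparametric Inference*. Springer, New York.

Nemirovski, A. S. and Yudin, D. B. (1983). *Problem Complexity and Method Efficiency in Optimization*. Wiley, New York.

Peng, L. and Huang, Y. (2008). Survival analysis with quantile regression models. *J. Amer. Statist. Assoc.* **103** 637–649.

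Portnoy, S. (2003). Censored regression quantiles. *J. Amer. Statist. Assoc.* **98** 1001–1012.

Portnoy, S. and Lin, G. (2010). Asymptotics for censored regression quantiles. *J. Nonparametr. Stat.* **22** 115–130.

Stewart, G. W. (1989). On scaled projections and pseudoinverses. *Linear Algebra Appl.* **112** 189–193.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer, New York.

Volgushev, S., Wagener, J. and Dette, H. (2014). Censored quantile regression processes under dependence and penalization. *Electron. J. Stat.* **8** 2405–2447.
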